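# A short proof that moment-angle complexes with vertex-decomposable dual are wedges of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić and Welker proved that $\mathcal Z_K(D^n,S^{n-1})$ is an explicit wedge of spheres for every $n\ge1$, provided that $K$ contains all singletons and has a vertex-decomposable Alexander dual. We prove this by a single induction, whose step applies one elementary lemma twice. The only homotopy theory used is in Chapter 0 of Hatcher's textbook, and the case $n=1$ needs no separate argument.

## 1. The theorem

A *complex* $K$ on a finite set $V$ is a family of subsets of $V$ closed under taking subsets. It need not contain all singletons, and it may be *void*, that is, have no faces at all. For $M\subseteq V$ put $K_M=\{\sigma\in K:\sigma\subseteq M\}$. The *deletion* and the *link* of $v\in V$ are the following complexes on $V\setminus v$:
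$$K\setminus v=K_{V\setminus v},\qquad \operatorname{lk}_K v=\{\sigma\subseteq V\setminus v:\sigma\cup v\in K\}.$$
The *Alexander dual* is $K^\circ=\{\sigma\subseteq V: V\setminus\sigma\notin K\}$. Its facets are the complements of the minimal non-faces of $K$.

A complex is *vertex decomposable* [BW] if one of the following holds:

- it is void, or it is a simplex $2^F$ with $F\subseteq V$ (possibly $F=\emptyset$);
- it has a *shedding vertex*, that is, a vertex whose link and deletion are vertex decomposable and have no facet in common.

Fix $n\geq1$ and write $\mathbb D=D^n$ and $\mathbb S=S^{n-1}$. The moment-angle complex of $K$ is
$$Z_K=\mathcal Z_K(D^n,S^{n-1})=\{x\in \mathbb D^V:\{i: x_i\notin \mathbb S\}\in K\}.$$

**Theorem** (Grujić–Welker [GW, Theorem 1.1]). *Let $K$ be a complex on $[m]$ such that $\{i\}\in K$ for all $i\in[m]$ and $K^\circ$ is vertex decomposable. Then for every $n\ge1$ and every field $\Bbbk$,*
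$$Z_K\simeq\bigvee_{i\ge0}\ \bigvee_{\substack{M\subseteq[m]\\ M\notin K}}\dim_\Bbbk\widetilde H_{i-(n-1)|M|-1}(K_M;\Bbbk)\cdot S^i,$$
*where $b\cdot S^i$ denotes a wedge of $b$ copies of $S^i$.*

### Previous results and proofs

The subclass of shifted complexes was treated by Grbić and Theriault [GT1, GT2] and by Iriye and Kishimoto [IK1]. For the Theorem itself I know three approaches.

1. **Discrete Morse theory [GW].** Grujić and Welker construct an acyclic matching on $Z_K$ and analyse its critical cells. From this they show that $Z_{\operatorname{lk}_Kv}\to Z_{K\setminus v}$ is null-homotopic when $v$ is a shedding vertex of $K^\circ$. They then split a homotopy colimit. They count the spheres using the stable splitting of [BBCG], with a separate argument for $n=1$.

2. **Desuspending the stable splitting [IK2, IK3].** Iriye and Kishimoto prove a more general result. They desuspend the splitting of [BBCG] for all pairs $(CX,X)$ whenever $K^\circ$ is sequentially Cohen–Macaulay over $\mathbb Z$ [IK3]. Even for vertex-decomposable $K^\circ$, this route has several stages. The fat wedge filtration for $n=1$ is identified with a cone decomposition. Shellability is used to show that every $K_M$ is "fillable", which makes the attaching maps null-homotopic. A further theorem [IK3, Theorem 1.2] then passes from $n=1$ to other $n$. The earlier preprint [IK2] works with the stable splitting and its naturality.

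3. **The Hurewicz map [AB].** For $n=2$, Amelotte and Briggs use the torus action and linearity properties of the Stanley–Reisner ideal to show that all homology classes are spherical, again for a larger class of $K$. The passage to a wedge of spheres uses simple connectivity, which can fail for $n=1$.

### What is new

The contribution is the proof. Let $L$ and $E$ be the link and the deletion in $K$ of a shedding vertex of $K^\circ$. Then
$$Z_K=(Z_E\times\mathbb S)\cup(Z_L\times\mathbb D).$$
We define a *contractible* space $Y_K\supseteq Z_K$ by the same recursion:
$$Y_K=(Y_E\times\mathbb S)\cup(Y_L\times\mathbb D).$$
The shedding condition makes the two families interlace:
$$\{*\}\subseteq Z_L\subseteq Y_L\subseteq Z_E\subseteq Y_E.$$
One lemma, applied to the last four terms and then to the first four, gives the whole induction step. The proof uses no Morse theory, homotopy colimits, filtrations, stable splitting, shellability, commutative algebra or Hurewicz theorem. It gives the Theorem in full, but I do not claim that it reaches the larger classes of [IK3, AB].

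Several ingredients are borrowed. Induction on link and deletion goes back to Grbić and Theriault [GT1]. The idea of enclosing $Z_L$ in a contractible subcomplex of $Z_E$ is from [GW], where it is the outcome of the Morse theory. Filling in minimal non-faces is central in [GW] and [IK3]. The dual form of the shedding condition appears in [GW] and, for ideals, in [MK]. Section 4 is the standard cellular computation behind Hochster's formula (see [BP] for $n=2$), included for completeness.

## 2. A lemma on pairs

All spaces are finite CW complexes and all inclusions are inclusions of subcomplexes. The sphere $\mathbb S$ consists of a base vertex $*$ and one other cell, and $\mathbb D$ has one further cell. Thus $Z_K$ is a subcomplex of $\mathbb D^V$. It is empty if $K$ is void, and otherwise it contains $*=(*,\dots,*)$. As usual, $A/\emptyset=A_+$ is $A$ with a disjoint base point, and $\Sigma$ is reduced suspension.

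Call a space a *bouquet* if it is homotopy equivalent to a finite wedge of spheres of positive dimension. The empty wedge, a point, is allowed. Bouquets are connected, so the choice of base point in them does not matter. We use three textbook facts.

**(F1)** If $C\subseteq X$ is contractible, then $X\simeq X/C$. If $X$ is contractible too, then it deformation retracts onto $C$. See [H, Proposition 0.17 and Corollary 0.20].

**(F2)** If $Y$ is contractible and $\emptyset\ne A\subseteq Y$, then $Y/A\simeq\Sigma A$. To see this, attach to $Y$ a cone on $A$, and collapse either the cone or $Y$.

**(F3)** If $W$ is a bouquet, then so are $\Sigma W$ and $W\wedge\mathbb S_+$. For the latter, $S^1\wedge\mathbb S_+$ is $S^n$ with two points identified, which is homotopy equivalent to $S^1\vee S^n$ (as in [H, Example 0.8]). Hence $S^p\wedge\mathbb S_+\simeq S^p\vee S^{p+n-1}$ for $p\ge1$, and smash products distribute over wedges.

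For $A\subseteq B$ put
$$P(B,A)=(B\times\mathbb S)\cup(A\times\mathbb D)\subseteq B\times\mathbb D.$$

**Lemma.**

(a) *If $A\subseteq B$ are both contractible, then so is $P(B,A)$.*

(b) *Let $A'\subseteq A\subseteq B'\subseteq B$ with $A\neq\emptyset$. If $B/B'$ and $\Sigma(A/A')$ are bouquets, then so is $P(B,A)/P(B',A')$.*

*Proof.* (a) By (F1), $B$ deformation retracts onto $A$. So $P(B,A)$ deformation retracts onto the contractible space $A\times\mathbb D$.

(b) The pieces $B\times\mathbb S$ and $A\times\mathbb D$ meet in $A\times\mathbb S$. This intersection lies in $P(B',A')$ because $A\subseteq B'$. So the quotient is the wedge of the images of the two pieces:
$$\frac{P(B,A)}{P(B',A')}=\frac{B\times\mathbb S}{B'\times\mathbb S}\ \vee\ \frac{A\times\mathbb D}{(A\times\mathbb S)\cup(A'\times\mathbb D)}=\big((B/B')\wedge\mathbb S_+\big)\vee\Sigma^n(A/A').$$
Since $n\ge1$, both summands are bouquets by (F3). ∎

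## 3. The induction

Let $K^+$ be the complex obtained from $K$ by adding all its minimal non-faces:
$$K^+=\{\sigma\subseteq V:\text{every proper subset of }\sigma\text{ lies in }K\}.$$

**Proposition.** *Let $K$ be a complex on $V$ such that $K^\circ$ is vertex decomposable.*

(i) *There is a contractible subcomplex $Y_K$ with $Z_K\subseteq Y_K\subseteq Z_{K^+}$, such that $Y_K/Z_K$ is a bouquet if $K$ is not void.*

(ii) *If $K$ contains $\emptyset$ and all singletons of $V$, then $Z_K$ is a bouquet.*

*Proof.* We use induction on $|V|$.

**Base cases: $K^\circ$ is void or a simplex.** If $K=2^V$, take $Y_K=Z_K=\mathbb D^V$. If $K$ is void, then $K^+=\{\emptyset\}$, and we take $Y_K=\{*\}$.

Otherwise $K$ has exactly one minimal non-face $N$, and $N\ne\emptyset$. Then $Z_K=\partial(\mathbb D^N)\times\mathbb D^{V\setminus N}$. Take
$$Y_K=Z_K\cup(\mathbb D^N\times\{*\})\subseteq Z_{K^+}.$$
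Shrinking $\mathbb D^{V\setminus N}$ to $*$ deforms $Y_K$ onto the ball $\mathbb D^N\times\{*\}$, and $Y_K/Z_K=S^{n|N|}$. Under the hypothesis of (ii) we have $|N|\ge2$, so $Z_K\simeq S^{n|N|-1}$ is a bouquet.

**Induction step.** Let $v$ be a shedding vertex of $K^\circ$. Put $L=\operatorname{lk}_Kv$ and $E=K\setminus v$, so that $L\subseteq E$. Writing the coordinate $x_v$ last, we have
$$Z_K=P(Z_E,Z_L).$$
Directly from the definitions, $L^\circ=K^\circ\setminus v$ and $E^\circ=\operatorname{lk}_{K^\circ}v$. So the induction hypothesis applies to $L$ and $E$, and the shedding condition says that they have no minimal non-face in common.

A minimal non-face of $L$ has all its proper subsets in $E$. As it is not a minimal non-face of $E$, it is a face of $E$. Thus $L^+\subseteq E$, and in particular $E$ is not void. Since $Y_L\subseteq Z_{L^+}$, we obtain
$$Z_L\subseteq Y_L\subseteq Z_E\subseteq Y_E.\tag{1}$$

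*Proof of* (i). Define
$$Y_K=P(Y_E,Y_L).$$
This space contains $Z_K$, and it is contractible by Lemma (a). In $K^+$, the deletion of $v$ is $E^+$ and the link of $v$ is $E\cap L^+=L^+$. Hence $Y_K\subseteq P(Z_{E^+},Z_{L^+})=Z_{K^+}$.

By induction, $Y_E/Z_E$ is a bouquet. So is $\Sigma(Y_L/Z_L)$, because $Y_L/Z_L$ is a bouquet or, when $L$ is void, $S^0$. Lemma (b), applied to (1), shows that $Y_K/Z_K$ is a bouquet.

*Proof of* (ii). Since $\{v\}\in K$, the link $L$ is not void. Therefore
$$\{*\}\subseteq Z_L\subseteq Y_L\subseteq Z_E.\tag{2}$$
The complex $E$ inherits the hypothesis of (ii). By (F1), (F2) and induction, both
$$Z_E/Y_L\simeq Z_E\qquad\text{and}\qquad\Sigma Z_L\simeq Y_L/Z_L$$
are bouquets. Lemma (b), applied to (2), shows that $Z_K/P(Y_L,\{*\})$ is a bouquet. By Lemma (a), $P(Y_L,\{*\})$ is contractible, so $Z_K$ is a bouquet by (F1). ∎

**Example.** Let $n=1$ and let $K$ be three isolated points, so that $Z_K$ is the graph of the 3-cube. The chain (1) consists of the four corners of a square, a path along three of its sides, its boundary, and the solid square. The subcomplex $P(Y_L,\{*\})$ is a spanning tree of the cube graph. Collapsing it leaves five circles.

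## 4. Counting the spheres

Let $K$ be as in the Theorem. By part (ii) of the Proposition, $Z_K$ is homotopy equivalent to a wedge of spheres. The number of $i$-spheres is $\dim_\Bbbk\widetilde H_i(Z_K;\Bbbk)$, which we now compute.

The cellular chain complex of $\mathbb D$ over $\Bbbk$ has a basis $*,s,d$ in degrees $0,n-1,n$. Here $\partial d=s$, and the cycles $*$ and $s$ span the chains of $\mathbb S$. (For $n=1$, $s$ is the difference of the two endpoints.)

For $\sigma\subseteq M\subseteq[m]$, let $e(\sigma,M)$ be the $m$-fold tensor with $d$ in the positions in $\sigma$, with $s$ in the positions in $M\setminus\sigma$, and with $*$ elsewhere. Its degree is $(n-1)|M|+|\sigma|$. The tensors with $\sigma\in K$ form a basis of the cellular chains of $Z_K$.

Fix $M$ and put $a_j=(n-1)\,|\{k\in M:k<j\}|$. The Leibniz rule gives
$$\partial e(\sigma,M)=\sum_{j\in\sigma}(-1)^{a_j+|\{k\in\sigma\,:\,k<j\}|}\,e(\sigma\setminus j,M).$$
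After each $e(\sigma,M)$ is multiplied by $\prod_{j\in\sigma}(-1)^{a_j}$, this becomes the simplicial boundary formula. So the chain complex of $Z_K$ is the direct sum, over all $M$, of the augmented chain complexes of the $K_M$, each shifted up by $(n-1)|M|+1$.

The summand $M=\emptyset$ is the chain complex of the base point. For $\emptyset\ne M\in K$, the complex $K_M$ is a nonempty simplex, so its summand is acyclic. Hence
$$\widetilde H_i(Z_K;\Bbbk)\cong\bigoplus_{\substack{M\subseteq[m]\\ M\notin K}}\widetilde H_{i-(n-1)|M|-1}(K_M;\Bbbk).$$
This completes the proof of the Theorem. ∎
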